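\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\textup{Id}}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\Ot}{O}
\DeclareMathOperator{\tr}{tr}

\title[Inaudibility of the fundamental group]
{A short proof that the fundamental group of a spherical space form is not audible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colantonio and Lauret showed that isospectral spherical space forms can have non-isomorphic fundamental groups.
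We give a one-page proof that uses a diagonal matrix and two permutation matrices.
It yields infinitely many strongly isospectral pairs in each dimension where a pair was known, and also examples in dimensions congruent to $1$ modulo $4$.
In addition, we determine exactly which groups the spectrum can fail to distinguish from a given fundamental group of Type~I.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Laplace--Beltrami operator of a closed Riemannian manifold, listed with their multiplicities, form its \emph{spectrum}.
Manifolds with equal spectra are \emph{isospectral}, and a property that the spectrum determines is called \emph{audible}, after Kac~\cite{Kac}.
If the spectra agree for all natural self-adjoint elliptic operators on natural bundles, such as the Hodge Laplacians on forms, the manifolds are \emph{strongly isospectral}.

We study audibility within the class of \emph{spherical space forms}.
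These are the quotients $S^h/G$ of the unit sphere, $h\geq2$, by a finite group $G\subset\Ot(h+1)$ that acts freely.
The fundamental group of $S^h/G$ is $G$, and its order is audible because the volume is.

Isospectral spherical space forms that are not isometric were discovered by Ikeda, first among lens spaces~\cite{Ikeda-lens} and then with non-cyclic fundamental groups~\cite{Ikeda83}.
Gilkey~\cite{Gilkey} showed that the latter are strongly isospectral, and Wolf~\cite{Wolf01} carried the construction over to all possible fundamental groups.
Colantonio~\cite{Colantonio} has recently found pairs with non-cyclic fundamental groups that are isospectral but not strongly so.
In all these examples the two fundamental groups are isomorphic.
Colantonio and Lauret proved that this need not be the case.

\begin{theorem}[{\cite[Thm.~1.5]{CL}}]\label{thm:CL}
Infinitely many pairs of spherical space forms are isospectral although their fundamental groups are not isomorphic.
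\end{theorem}

Their pairs are strongly isospectral, and the dimensions that occur are those congruent to $15$ modulo $16$.
Their proof, the only earlier one we know, takes two metacyclic groups and matches the eigenvalues of corresponding elements.
It relies on the description of the irreducible representations of these groups, on Ikeda's formula for the characteristic polynomials, and on a series of congruences for geometric sums.

Our aim is a proof that needs none of these tools.
It gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $N$ be a positive integer divisible by $8$ or by the square of an odd prime.
In dimension $2N-1$ there are infinitely many pairs of strongly isospectral spherical space forms with non-isomorphic fundamental groups.
\end{theorem}

The idea is to let both groups act on one reducible space, chosen so that they share their first generator and their second generators are visibly conjugate.
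Each element then either belongs to both groups or is conjugate to a power of the second generator, and no eigenvalues remain to be matched.

The case $N=9$ gives pairs of dimension $17$.
Thus examples exist in dimension $\equiv1\pmod4$, and the construction in \cite{CL} does not account for all pairs.
This settles \cite[Questions~5.3 and~5.4]{CL}.

\begin{remark}
As in \cite{CL}, we use Sunada's method~\cite{Sunada} with the bijection that matches normal forms in two metacyclic groups.
The groups and their representations are classical (see \cite[Ch.~5]{Wolf-book}); our contribution is the choice among them.
That choice is modeled on a known device (see \cite{Sunada}): groups with equally many elements of each order become almost conjugate in their regular representations.
The conjugation step is the usual argument that, in a Frobenius group, an element outside the kernel is conjugate into the complement.
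A similar splitting into a cyclic subgroup and a remainder appears in \cite[\S3]{Colantonio}.
\end{remark}

The groups involved are of \emph{Type~I}, meaning that their Sylow subgroups are cyclic.
Such groups are denoted $\Gamma_d(m,n,r)$; see Subsection~\ref{subsec:typeI}.
The second main result of \cite{CL} lists audible features of the parameters.
We give a short proof of that result too, and show that the list is complete.

\begin{theorem}\label{thm:typeI}
Let $\Gamma_1=\Gamma_d(m,n,r_1)$ be the fundamental group of a spherical space form, and let $\Gamma_2$ be a finite group.
There are isospectral spherical space forms with fundamental groups $\Gamma_1$ and $\Gamma_2$ if and only if $\Gamma_2\simeq\Gamma_d(m,n,r_2)$ for some $r_2$ with
\begin{equation}\label{eq:gcd}
\gcd(r_1^c-1,m)=\gcd(r_2^c-1,m)\qquad\text{whenever $c\geq1$ divides $d$.}
\end{equation}
In that case they can be chosen strongly isospectral.
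\end{theorem}

The necessity is \cite[Thm.~1.7]{CL}, while the sufficiency appears to be new.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:audible} proves the necessity in Theorem~\ref{thm:typeI}.
The whole proof of Theorems~\ref{thm:CL} and~\ref{thm:main} consists of Proposition~\ref{prop:Sunada} and Subsections~\ref{subsec:reps} and~\ref{subsec:construction}, which can be read on their own.
Subsection~\ref{subsec:criterion} completes Theorem~\ref{thm:typeI} and recovers the particular pairs of \cite{CL}.
Section~\ref{sec:questions} states two remaining problems.
No result of \cite{CL} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical space forms}

An orthogonal representation $\rho$ of a finite group $\Gamma$ is \emph{fixed point free} if $\rho(\gamma)$ fixes no nonzero vector when $\gamma\neq1$.
A group with such a representation is also called fixed point free.
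We view unitary representations on $\C^N$ as orthogonal ones of degree $2N$.

Finite subgroups $G_1,G_2$ of $\Ot(h+1)$ are \emph{almost conjugate} if some bijection $G_1\to G_2$ sends each element to one of its conjugates in $\Ot(h+1)$.
We recall the standard form of Sunada's argument for spheres (see \cite[Cor.~2.13]{Wolf01}).

\begin{proposition}\label{prop:Sunada}
If $G_1,G_2\subset\Ot(h+1)$ are almost conjugate and act freely on $S^h$, then $S^h/G_1$ and $S^h/G_2$ are strongly isospectral.
\end{proposition}

\begin{proof}
An eigenspace $E$ of a natural self-adjoint elliptic operator on $S^h$ is a finite-dimensional representation of $\Ot(h+1)$, say with character $\chi$.
On $S^h/G_i$ the same eigenvalue has multiplicity
$\dim E^{G_i}=|G_i|^{-1}\sum_{g\in G_i}\chi(g)$.
This does not depend on $i$, because $\chi$ is a class function.
\end{proof}

\subsection{Type I groups}\label{subsec:typeI}

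This subsection is not needed for Theorem~\ref{thm:main}.
By a theorem of Burnside (see \cite[Thm.~5.4.1]{Wolf-book}), the Type~I groups are, up to isomorphism, the groups
\[
\Gamma_d(m,n,r)=\langle A,B\mid A^m=B^n=1,\ BAB^{-1}=A^r\rangle,
\]
where $\gcd((r-1)n,m)=1$ and the order $d$ of $r$ in $\Z_m^\times$ divides $n$.
This group is the semidirect product $\langle A\rangle\rtimes\langle B\rangle$, of order $mn$.
The next facts are classical.

\begin{lemma}\label{lem:trace}
Let $\rho$ be a fixed point free representation of $\Gamma_d(m,n,r)$.
\begin{enumerate}
\item If $d\nmid b$, then $\tr\rho(A^aB^b)=0$.
\item Every prime divisor of $n$ divides $n/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $\rho(A)$ are primitive $m$-th roots of unity.
For $x\in\Z_m^\times$, let $V_x$ be the complex eigenspace for $\exp(2\pi\mi x/m)$.
Then $\rho(A^aB^b)$ maps $V_x$ to $V_{xr^{-b}}$, and $xr^{-b}\neq x$ if $d\nmid b$.
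This proves (1).

Suppose a prime $\ell$ divides $n$ but not $n/d$.
By (1), all nontrivial elements of the group $\langle B^{n/\ell}\rangle$ have trace zero.
Its fixed space therefore has dimension $\dim\rho/\ell>0$, a contradiction.
\end{proof}

\section{Audible properties}\label{sec:audible}

Write $\sigma(G)$ for the set of orders of the elements of $G$.
As in \cite{CL}, the only spectral input in this section is the following result of Ikeda.

\begin{proposition}[{\cite[Cor.~2.4, 2.8]{Ikeda-I}}]\label{prop:Ikeda}
The fundamental groups of two isospectral spherical space forms have the same cardinality and the same set $\sigma$.
\end{proposition}

We first describe this set for a Type~I group (compare \cite[Thm.~3.3]{CL}).

\begin{lemma}\label{lem:orders}
Let $\Gamma=\Gamma_d(m,n,r)$, $u\mid m$ and $c\mid n$.
Then $un/c\in\sigma(\Gamma)$ if and only if $r^c\equiv1\pmod u$.
\end{lemma}

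\begin{proof}
Any subgroup of order $u$ has trivial image in $\Gamma/\langle A\rangle\simeq\Z_n$, so it equals $\langle A^{m/u}\rangle$.
Hence $un/c\in\sigma(\Gamma)$ if and only if some element of order $n/c$ commutes with $A^{m/u}$.
Such elements exist in $\Gamma$, for example $B^c$.
Each keeps its order in $\Gamma/\langle A\rangle$, and so has the form $A^aB^b$ with $\gcd(b,n)=c$.
It commutes with $A^{m/u}$ exactly when $r^b\equiv1\pmod u$.
Since $r^n\equiv1\pmod u$, this is equivalent to $r^c\equiv1\pmod u$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:typeI}]
A finite group $\Gamma$ is of Type~I if and only if $\sigma(\Gamma)$ contains every prime power dividing $|\Gamma|$.
So $\Gamma_2$ is of Type~I by Proposition~\ref{prop:Ikeda}.
It remains to read off the parameters of a fixed point free group $\Gamma=\Gamma_d(m,n,r)$ from $|\Gamma|$ and $\sigma(\Gamma)$.

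We claim that a prime divisor $\ell$ of $|\Gamma|$ divides $n$ if and only if
\begin{equation}\label{eq:test}
\ell k\in\sigma(\Gamma)\quad\text{for every prime power $k$ dividing $|\Gamma|$ with $\ell\nmid k$.}
\end{equation}
Let $\ell\mid n$.
If $k\mid n$, then $\langle B\rangle$ has an element of order $\ell k$.
If $k\mid m$, Lemma~\ref{lem:orders} applies with $u=k$ and $c=n/\ell$, because $d\mid n/\ell$ by Lemma~\ref{lem:trace}(2).
Now let $\ell\mid m$ and suppose \eqref{eq:test} holds.
By Lemma~\ref{lem:orders}, $r^{n/k}\equiv1\pmod\ell$ for every prime power $k\mid n$, including $k=1$.
These exponents $n/k$ have greatest common divisor $1$, so $r\equiv1\pmod\ell$.
This contradicts $\gcd(r-1,m)=1$, and the claim follows.

The claim determines the coprime factorization $|\Gamma|=mn$.
By Lemma~\ref{lem:orders}, $d$ is then the least $c\mid n$ with $mn/c\in\sigma(\Gamma)$, and for $c\mid d$ the number $\gcd(r^c-1,m)$ is the largest $u\mid m$ with $un/c\in\sigma(\Gamma)$.
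\end{proof}

\section{Counterexamples}\label{sec:counterexamples}

\subsection{Fixed point free representations}\label{subsec:reps}

Fix coprime positive integers $m,n$ and a divisor $d$ of $n$ such that
\begin{equation}\label{eq:nd}
\text{every prime divisor of $n$ divides $n/d$.}
\end{equation}
The basic case is $n=d^2$.
Put $\zeta=\exp(2\pi\mi/m)$ and $\xi=\exp(2\pi\mi/n)$.
Let $H$ be a subgroup of $\Z_m^\times$, and let $(v_x)_{x\in H}$ be the standard basis of $\C^H$.
For $r\in H$ of order $d$, define unitary matrices by
\[
Av_x=\zeta^xv_x,\qquad B_rv_x=\xi\,v_{xr^{-1}},
\]
and set $G_r=\langle A,B_r\rangle$.
Then $A$ has order $m$, $B_r$ has order $n$, and
\[
B_rAB_r^{-1}=A^r,\qquad B_r^d=\xi^d\,\Id.
\]
As $m$ and $n$ are coprime, $G_r=\langle A\rangle\rtimes\langle B_r\rangle$.
Its elements are the $mn$ distinct matrices $A^aB_r^b$ with $a\in\Z_m$ and $b\in\Z_n$.

\begin{lemma}\label{lem:free}
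The group $G_r$ acts freely on the unit sphere $S$ of $\C^H$.
\end{lemma}

\begin{proof}
Otherwise some $g=A^aB_r^b$ of prime order $\ell$ has the eigenvalue $1$.
Passing to $G_r/\langle A\rangle$ gives $n\mid\ell b$, so $d\mid b$ by \eqref{eq:nd}.
Thus $g=\xi^bA^a$, and $\xi^b\zeta^{ax}=1$ for some $x\in H$.
Since $m$ is prime to both $n$ and $x$, this forces $\xi^b=\zeta^a=1$.
Hence $g=\Id$, a contradiction.
\end{proof}

\subsection{Isospectral construction}\label{subsec:construction}

We keep the notation above.

\begin{theorem}\label{thm:construction}
Suppose that $m=pq$ with $p\neq q$ prime, and that $r,s\in H$ have order $d$ modulo $p$ and modulo $q$.
\begin{enumerate}
\item The groups $G_r$ and $G_s$ are almost conjugate, so $S/G_r$ and $S/G_s$ are strongly isospectral.
\item If $r$ is not a power of $s$, then $G_r\not\simeq G_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show that $A^aB_r^b$ is conjugate to $A^aB_s^b$.
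If $d\mid b$, both equal $\xi^bA^a$.
If $d\nmid b$, then $1-r^b$ is a unit modulo $m$.
Choosing $c$ with $c(1-r^b)\equiv a\pmod m$, we get
\[
A^cB_r^bA^{-c}=A^{c(1-r^b)}B_r^b=A^aB_r^b.
\]
So $A^aB_r^b$ is conjugate to $B_r^b$, and likewise $A^aB_s^b$ is conjugate to $B_s^b$.
Finally, $B_r$ and $B_s$ are conjugate by a permutation matrix, because each is $\xi$ times a permutation matrix whose cycles all have length $d$.
Lemma~\ref{lem:free} and Proposition~\ref{prop:Sunada} now give the isospectrality.

(2) Let $\varphi\colon G_r\to G_s$ be an isomorphism.
The element $\varphi(A)$ has order $m$, which is prime to the order of $G_s/\langle A\rangle$, so it lies in $\langle A\rangle$.
Conjugation by $\varphi(B_r)=A^aB_s^b$ therefore raises $\varphi(A)$ to the power $s^b$.
By the relation in $G_r$, it also raises $\varphi(A)$ to the power $r$.
Hence $r\equiv s^b\pmod m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:CL} and~\ref{thm:main}]
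Let $d=4$ if $8\mid N$, and otherwise let $d$ be an odd prime with $d^2\mid N$.
Take distinct primes $p,q\equiv1\pmod d$, and put $m=pq$ and $n=d^2$.
By the Chinese remainder theorem, there are $r,s\in\Z_m^\times$ of order $d$ modulo both primes with
\[
s\equiv r\pmod p,\qquad s\equiv r^{-1}\pmod q.
\]
An equality $r=s^b$ would give $b\equiv1$ and $b\equiv-1\pmod d$, which is impossible as $d\geq3$.
So Theorem~\ref{thm:construction} applies with $H=\langle r,s\rangle$, and $G_r\not\simeq G_s$.

The element $rs^{-1}$ is $1$ modulo $p$ and $r^2$ modulo $q$.
Hence $H=\langle r\rangle\times\langle rs^{-1}\rangle$ has order $8$ if $d=4$, and order $d^2$ if $d$ is odd.
In either case $|H|$ divides $N$.
Let the two groups act diagonally on $N/|H|$ copies of $\C^H$.
They remain almost conjugate and act freely on $S^{2N-1}$, so the quotients are strongly isospectral.
The groups have order $pqd^2$, and there are infinitely many primes $\equiv1\pmod d$.
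We thus obtain infinitely many pairs.
\end{proof}

\begin{remark}\label{rem:examples}
The following choices satisfy the hypotheses of Theorem~\ref{thm:construction}, with $H=\langle r,s\rangle$ and $r\notin\langle s\rangle$.
\[
\begin{array}{ccccccc}
d&m&n&r&s&|G_r|&\text{dimension}\\ \hline
4&5\cdot13&8&8&18&520&15\\
3&7\cdot13&9&16&9&819&17
\end{array}
\]
The smallest groups in \cite{CL} have order $1360$.
The computer search there could not find the pairs above, since it was limited to irreducible representations.

Larger families come at no extra cost.
In the last proof, take any $d\geq3$ and $H=\{x\in\Z_m^\times:x^d=1\}$.
For $t\in\Z_d^\times$, let $s_t\equiv r\pmod p$ and $s_t\equiv r^t\pmod q$.
No $s_t$ is a power of another one.
So we get $|\Z_d^\times|$ strongly isospectral spherical space forms of dimension $2d^2-1$ with pairwise non-isomorphic fundamental groups.
\end{remark}

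\subsection{A general criterion}\label{subsec:criterion}

For other Type~I groups, a comparison of traces replaces the conjugation above.
The sums $t_i$ in the next proof also occur in \cite{Ikeda83} and \cite{CL}.

\begin{proposition}\label{prop:criterion}
For $i=1,2$, let $\rho_i$ be a fixed point free representation of $\Gamma_i=\Gamma_d(m,n,r_i)$, whose generators we call $A_i,B_i$.
Assume \eqref{eq:gcd}, and that
\begin{equation}\label{eq:traces}
\tr\rho_1(A_1^aB_1^b)=\tr\rho_2(A_2^aB_2^b)\qquad\text{for all $a$ and all $b$ divisible by $d$.}
\end{equation}
Then $\rho_1(\Gamma_1)$ and $\rho_2(\Gamma_2)$ are almost conjugate.
\end{proposition}

\begin{proof}
The degrees agree by \eqref{eq:traces}.
Fix $a,b\geq0$ and put $g_i=A_i^aB_i^b$.
It suffices to show that $\tr\rho_1(g_1^k)=\tr\rho_2(g_2^k)$ for all $k\geq1$.
Indeed, the orthogonal matrices $\rho_i(g_i)$ then have the same eigenvalues, so they are conjugate.

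Let $c=\gcd(b,d)$ and $e=d/c$.
If $e\nmid k$, both traces vanish by Lemma~\ref{lem:trace}(1).
If $k=ej$, then, since $B_i^{be}$ is central,
\[
g_i^k=A_i^{ajt_i}B_i^{bej},\qquad t_i=1+r_i^b+\dots+r_i^{(e-1)b}.
\]
By \eqref{eq:traces}, we only need $t_1\equiv t_2\pmod m$.
The units $r_i^b$ and $r_i^c$ are powers of each other, so $u=\gcd(r_i^b-1,m)$ is independent of $i$ by \eqref{eq:gcd}.
Clearly $t_i\equiv e\pmod u$, and $(r_i^b-1)t_i\equiv0\pmod m$ shows that $m/u$ divides $t_i$.
Therefore $et_1\equiv t_1t_2\equiv et_2\pmod m$, and $e$ is a unit modulo $m$ because it divides $n$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:typeI}]
If $m=1$, both groups are cyclic of order $n$ and there is nothing to prove.
Otherwise we use Subsection~\ref{subsec:reps} with $H=\Z_m^\times$; condition \eqref{eq:nd} holds by Lemma~\ref{lem:trace}(2).
By Lemma~\ref{lem:free}, $A_i\mapsto A$, $B_i\mapsto B_{r_i}$ defines a fixed point free representation of $\Gamma_i$.
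These satisfy \eqref{eq:traces} because $B_{r_1}^d=B_{r_2}^d$.
Now apply Propositions~\ref{prop:criterion} and~\ref{prop:Sunada}.
\end{proof}

The criterion also covers the original construction.
The representations $\rho^{(i)}_{k_1,l_1}\oplus\dots\oplus\rho^{(i)}_{k_\nu,l_\nu}$ of \cite[Thm.~4.4]{CL} satisfy the hypothesis on eigenvalues below, by their definition and for any $l_1,\dots,l_\nu$.

\begin{corollary}[{\cite[Thm.~4.4]{CL}}]
Let $\Gamma_i=\Gamma_d(m,2d,r_i)$ for $i=1,2$, with $r_1r_2\equiv-1\pmod m$, and let $k_1,\dots,k_\nu$ be prime to $m$.
Let $\rho_i$ be a fixed point free representation of $\Gamma_i$ of degree $2d\nu$ such that $\rho_i(A_i)$ has the eigenvalues $\zeta^{\pm k_jr_i^t}$, for $1\leq j\leq\nu$ and $0\leq t<d$.
Then $S^{2d\nu-1}/\rho_1(\Gamma_1)$ and $S^{2d\nu-1}/\rho_2(\Gamma_2)$ are strongly isospectral.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:trace}(2), $d$ is a power of $2$.
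For $c=1$ both sides of \eqref{eq:gcd} equal $1$, and for even $c$ they agree because $r_1^cr_2^c\equiv1\pmod m$.
Since $r_2^t\equiv\pm r_1^{-t}\pmod m$, the matrices $\rho_i(A_i)$ have the same eigenvalues.
Also $\rho_i(B_i^d)=-\Id$, as it is an involution fixing no nonzero vector.
So \eqref{eq:traces} holds, and Propositions~\ref{prop:criterion} and~\ref{prop:Sunada} apply.
\end{proof}

\section{Open questions}\label{sec:questions}

Ikeda~\cite[Thm.~3.1]{Ikeda-II} proved that the fundamental group is audible in dimension $2N-1$ when $N$ is an odd prime.
This covers dimensions $5$, $9$ and $13$, so $17$ is the least dimension $\equiv1\pmod4$ in which audibility fails.

\begin{question}
Is the fundamental group audible in every dimension $2N-1$ not covered by Theorem~\ref{thm:main}?
\end{question}

The first undecided dimensions are $7$ and $11$ (see \cite[Question~5.1]{CL}).
One may also ask how far Theorem~\ref{thm:typeI} extends beyond Type~I.

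\begin{question}
Suppose two fixed point free groups have the same cardinality and the same set of element orders.
Are they always the fundamental groups of two isospectral spherical space forms?
\end{question}

\end{document}
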